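# A sharp a-posteriori KAM theorem for whiskered tori of conformally symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an a-posteriori existence theorem for whiskered tori of conformally symplectic maps. It holds for every Bruno frequency and is uniform in the conformal factor. For Diophantine frequencies, its smallness condition and distance estimate are optimal, up to constants, throughout the transition from dissipative to symplectic dynamics. We also treat finitely differentiable maps and find the optimal Gevrey order of the Lindstedt series in the limit of small dissipation.

## 1. Introduction

Let $f_\mu$, $\mu\in\mathbb R^d$, be maps of a $2n$-dimensional symplectic manifold with $f_\mu^*\Omega=\lambda\Omega$, where $1\le d\le n$. We seek a map $K$ defined on $\mathbb T^d$ and a drift $\mu$ such that
$$f_\mu(K(\theta))=K(\theta+\omega).\tag{1}$$
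An a-posteriori theorem starts from an approximate solution with error $E$ on a complex strip of width $\rho$. It produces an exact solution on a strip of width $\rho-\delta$.

Write $\omega\in D(\nu,\tau)$ if $|e^{2\pi ik\cdot\omega}-1|^{-1}\le\nu|k|^\tau$ for all $k\ne0$, and put
$$\gamma=\delta^\tau/\nu .$$

### Previous results

- Calleja, Celletti and de la Llave [CCL] treat analytic whiskered tori with $\omega\in D(\nu,\tau)$ and $0<\lambda<1$. They assume an exponential trichotomy with rate conditions and a $2d$-dimensional centre bundle. Their iteration requires $E\lesssim\delta^{2\tau}$ and gives $\|K-K_0\|\lesssim E\delta^{-\tau}$. Theorem B(ii) below shows that such a bound cannot be uniform as $\lambda\to1$.
- Canadell and Haro [CH] treat general normally hyperbolic Diophantine tori. Their estimates degenerate as $\lambda\to1$.
- The condition $E\lesssim\gamma^4$ suffices for symplectic whiskered tori [FLS], and for Lagrangian tori uniformly in $\lambda$ [CCL13].
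- The best condition I know of in the symplectic case is $E\lesssim\delta\gamma^2$. It is due to Villanueva [V] and Figueras–Haro [FH], and concerns tori without hyperbolic directions.
- Bruno frequencies have been treated in perturbative settings, for example in [R01, Pö, BF, Gen].
- For $\lambda=1-t^a$, Bustamante and de la Llave [BL] prove that the Lindstedt series in $t$ is Gevrey of order $2\tau/a$. They assume that the nonlinearity is a trigonometric polynomial. Divergence of such series is conjectured in [CCL].

### What is new

Theorem A extends the main theorem of [CCL] to all Bruno frequencies. It needs no centre bundle and no rate conditions involving $\lambda$. It is uniform across $\lambda=1$, where the drift is kept as a counterterm. For Diophantine $\omega$ it reads
$$E\le c\,\delta\gamma\,(\gamma+|1-\lambda|)\quad\Longrightarrow\quad\|K-K_0\|_{\rho-\delta}\le\frac{CE}{\gamma(\gamma+|1-\lambda|)}.\tag{2}$$
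For whiskered tori the threshold thus improves from $\delta^{2\tau}$ to $\delta^{\tau+1}$ at fixed $\lambda\ne1$, and from $\delta^{4\tau}$ to $\delta^{2\tau+1}$ at $\lambda=1$.

Theorem B shows that both inequalities in (2) are sharp for every $\lambda\in(0,1]$. It also shows that the Bruno condition is necessary when $d=1$ and $\lambda<1$. I do not claim necessity in other cases.

Theorem C removes the analyticity assumption on the map.

Theorem D lowers the Gevrey order to $\tau/a$ for arbitrary analytic families, and gives divergent series of exactly this order.

### Sources of the method

Correcting tangential errors by composition is Villanueva's idea [V], and the weighted error is inspired by [FH]. The linearly convergent iteration follows Rüssmann [R10] and Pöschel [Pö]. The geometric identities come from the automatic reducibility of [LGJV, CCL13]. The additional ingredients are a weight that also controls the drift, and a linear system that replaces the invariant splitting.

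## 2. Statements

### Notation

The phase space $\mathcal M$ is a product of $2n$ circles and lines, and $\Omega(u,u')=u^TJu'$ with $J$ depending on the point. Let $\mathbb T_r=\{\theta\in\mathbb C^d/\mathbb Z^d:\max_i|\operatorname{Im}\theta_i|<r\}$. The supremum norm on $\mathbb T_r$ is $\|\cdot\|_r$, and $\|\cdot\|_0$ refers to the real torus. We write $g_\pm=g(\cdot\pm\omega)$, $\langle g\rangle$ for the average, $|k|=\sum|k_i|$, and $\zeta_k=e^{2\pi ik\cdot\omega}$.

The vector $\omega$ is *Bruno* if there is a continuous nondecreasing function $\Psi$ on $[1,\infty)$ such that
$$|\zeta_k-1|^{-1}\le\Psi(|k|)\quad(k\ne0),\qquad\int_1^\infty x^{-2}\log\Psi(x)\,dx<\infty .$$
Necessarily $\Psi\ge1/2$. Given $N_0\ge1$, define $N_j$, $b$ and $\kappa$ by
$$N_j\Psi(N_j)=2^jN_0\Psi(N_0),\qquad b(N_0)=\sum_{j\ge0}\frac1{N_j},\qquad\kappa(N)=|1-\lambda|+\frac1{\Psi(N)},\tag{3}$$
and put $\kappa_0=\kappa(N_0)$. Counting the $N_j$ below $x$ gives
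$$b(N_0)\le\int_{N_0}^\infty x^{-2}\log_2(4x\Psi(x))\,dx,$$
which tends to $0$ as $N_0\to\infty$.

Let $\mathcal D_\lambda g$ be the zero-average solution $y$ of $y_+-\lambda y=g-\langle g\rangle$. To a pair $(K,\mu)$ we attach
$$e=f_\mu\circ K-K_+,\qquad L=DK,\qquad A=Df_\mu\circ K,\qquad B=\partial_\mu f_\mu\circ K,$$
$$R=L^T(J\circ K),\qquad W=RL,\qquad G=R_+B,\qquad p=R_+e.$$
The error $e$ is understood to be a periodic vector function. The matrix $W$ represents $K^*\Omega$.

### Hypotheses

Fix $M\ge1$, a number $0<\delta<\rho$ with $\delta\le1$, and a pair $(K_0,\mu_0)$. The following conditions refer to this pair.

**(A1) Bounds.** We have $|\lambda|\le M$ and $|1-\lambda|\le M\,|1-|\lambda||$. This includes every $\lambda\in(0,M]$. The map $K_0$ is holomorphic, with $\|L\|_\rho\le M$. On the $\delta$-neighbourhood of $K_0(\mathbb T_\rho)\times\{\mu_0\}$:

- $f$ and $J$ are holomorphic, and $f_\mu^*\Omega=\lambda\Omega$;
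- $J$, $DJ$, and the first and second derivatives of $f$ in all variables are bounded by $M$.

If $\lambda=1$ we also assume $\langle W\rangle=0$, which is automatic for exact $\Omega$.

**(A2) Hyperbolicity.** There are holomorphic matrices $P$ and $V$ on $\mathbb T_\rho$, bounded by $M$, with $PL=RV=I_d$. For every $\theta\in\mathbb T_\rho$, the operator
$$\mathcal B_\theta(w,v,z)_j=\big(A_jw_j-w_{j+1}-L_{j+1}v_j+V_{j+1}z_j,\ \ R_jw_j,\ \ P_jw_j\big)$$
on $\ell^\infty(\mathbb Z,\mathbb C^{2n}\times\mathbb C^d\times\mathbb C^d)$ has an inverse of norm at most $M$. Here a matrix with subscript $j$ is evaluated at $\theta+j\omega$.

For an exact solution, eliminating $v$, $z$, $Rw$ and $Pw$ leaves the operator $w\mapsto Aw-w_+$ on the symplectic normal bundle $\ker R/\operatorname{im}L$. So (A2) asks only for an exponential dichotomy on that bundle.

Apply $\mathcal B_\theta^{-1}$ along each orbit. Since it is holomorphic in $\theta$, the system
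$$Aw-w_+-L_+v+V_+z=-g,\qquad Rw=y,\qquad Pw=0\tag{4}$$
has a unique bounded solution, which is holomorphic when $g$ and $y$ are. It satisfies $\|(w,v,z)\|_r\le C(\|g\|_r+\|y\|_r)$ for $0\le r\le\rho$. We write $v=\mathcal V(g,y)$.

**(A3) Nondegeneracy.** Put $Y=\mathcal D_\lambda G$, and define a $2d\times2d$ matrix by
$$\mathcal S(\eta,\beta)=\Big(\langle\mathcal V(B\beta,\eta+Y\beta)\rangle,\ \ (\lambda-1)\eta+\langle G\rangle\beta\Big).\tag{5}$$
Let $|\cdot|_\kappa$ denote the norm $(|\eta|^2+|\beta|^2/\kappa^2)^{1/2}$ and the associated operator norm. We assume $|\mathcal S^{-1}|_{\kappa_0}\le M$.

By Lemma 2, a bound on the ordinary norm $|\mathcal S^{-1}|_1$ is enough. Section 6 derives (A2) and (A3) from the hypotheses of [CCL].

### Results

**Theorem A.** There are $c,C>0$, depending only on $n$ and $M$, with the following property. Let $\omega$ be Bruno and choose $N_0$ with $b(N_0)\le c\delta$. Assume (A1)–(A3) and
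$$E:=\|e\|_\rho\le\frac{c\,\kappa_0}{N_0\Psi(N_0)}.$$
Then (1) has a holomorphic solution on $\mathbb T_{\rho-\delta}$ with
$$\|K-K_0\|_{\rho-\delta}+\frac{\|DK-DK_0\|_{\rho-\delta}}{N_0}\le\frac{C\,\Psi(N_0)E}{\kappa_0},\qquad|\mu-\mu_0|\le CE .$$
The map $K$ is an isotropic immersion, and its operators $\mathcal B_\theta$ have inverses bounded by $2M$. The solution is real for real data, and depends holomorphically on holomorphic parameters.

For $\Psi(N)=\nu N^\tau$ we have $b(N_0)=C_\tau/N_0$. Taking $N_0=C_\tau/(c\delta)$ gives (2), with constants that also depend on $\tau$.

We say that $\omega\in D(\nu,\tau)$ has *exact type* $\tau$ if, for some $\Lambda$, infinitely many $k\neq0$ satisfy
$$|\zeta_k-1|\le\Lambda\nu^{-1}|k|^{-\tau}.\tag{6}$$
For example, badly approximable vectors have exact type $d$.

**Theorem B (optimality).** Let $\omega\in D(\nu,\tau)$ and $0<\lambda\le1$. Let $k\ne0$ satisfy (6), and put $\rho=2\delta=1/|k|$. In (i) and (ii), $M$ and $C$ depend only on $n,\tau,\Lambda$. A solution here means a real-analytic solution of (1), for some $\mu$, that is homotopic to $K_0$.

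(i) There are real data satisfying (A1)–(A3), with $E\le C\delta\gamma(\gamma+1-\lambda)$, for which no solution is holomorphic on $\mathbb T_{\rho-\delta}$.

(ii) There are real data satisfying (A1)–(A3), with $E>0$ arbitrarily small, for which every solution has $\|K-K_0\|_0\ge E/\big(C\gamma(\gamma+1-\lambda)\big)$.

(iii) Suppose instead that $d=1$, $0<\lambda<1$, and $\omega$ is irrational but not Bruno. Then there are real data with fixed $\rho,\delta,M$ and arbitrarily small $E$ that satisfy (A1), (A2) and $|\mathcal S^{-1}|_1\le M$, but have no solution.

**Theorem C (finite smoothness).** Let $\omega\in D(\nu,\tau)$, $0<\lambda\le M$ and $\ell>2\tau+1$. Let $f:\mathcal M\times\mathbb R^d\to\mathcal M$ and $K_0$ be real maps whose first derivatives are bounded by $M$ in $C^{\ell-1}$. Assume the following.

- $f_\mu^*\Omega=\lambda\Omega$ within distance $1/M$ of $K_0(\mathbb T^d)\times\{\mu_0\}$, and $\langle W\rangle=0$ if $\lambda=1$.
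- $J$ is real, and is holomorphic and bounded by $M$ on the complex $1/M$-neighbourhood of $K_0(\mathbb T^d)$.
- (A2) holds for real $\theta$, with $P,V$ bounded by $M$ in $C^1$, and $|\mathcal S^{-1}|_1\le M$.

For every $\epsilon>0$ there is $E_*>0$, depending only on $n,M,\nu,\tau,\ell,\epsilon$, such that $\|e\|_0\le E_*$ implies that (1) has a $C^1$ solution within $C^1$-distance $\epsilon$ of $(K_0,\mu_0)$. If $\lambda\ne1$, then $\ell>\tau+1$ suffices, with $E_*$ depending also on $\lambda$.

**Theorem D (Lindstedt series).** Let $\omega\in D(\nu,\tau)$. Let $f_{\mu,t}$ be holomorphic also in $t$ near $0$, with conformal factor $\lambda(t)=1+O(t^a)$ for an integer $a\ge1$. Suppose that at $t=0$ the pair $(K_0,\mu_0)$ solves (1), satisfies (A1) and (A2), and has invertible $\mathcal S$. Fix a bounded linear map $\mathfrak n:C^0(\mathbb T^d,\mathbb C^{2n})\to\mathbb C^d$ with $\mathfrak n(L)$ invertible.

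(i) There is a unique formal solution $(K_0,\mu_0)+\sum_{m\ge1}(K^{[m]},\mu^{[m]})t^m$ with $\mathfrak n(K^{[m]})=0$. For every $\rho'<\rho$ there is $C$ such that
$$\|K^{[m]}\|_{\rho'}+|\mu^{[m]}|\le C^mm^{\tau m/a}.\tag{7}$$

(ii) If $\omega$ has exact type $\tau$, there are real-analytic examples with
$$\limsup_{m\to\infty}\big(m^{-\tau m/a}\|K^{[m]}\|_0\big)^{1/m}>0.$$
In particular these series diverge.

## 3. Three lemmas

In Sections 3–5, the constants $C$ and $O(\cdot)$ depend only on $n$ and on the stated bounds $M$, $M_1$.

Let $\mathcal T_N$ be convolution with a nonnegative trigonometric polynomial that has integral $1$, spectrum in $|k|\le N/2$, and first absolute moment at most $C/N$. A product of Jackson kernels has these properties. For small $N$, take the kernel $1$. The operator $\mathcal T_N$ preserves averages and commutes with shifts. By Cauchy's estimate,
$$\|\mathcal T_Ng\|_r\le\|g\|_r,\qquad\|g-\mathcal T_Ng\|_{r-\sigma}\le\frac C{N\sigma}\|g\|_r.\tag{8}$$

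Call $(\lambda,N)$ *admissible* if $|\lambda|\le M$ and either $|1-\lambda|\le M|1-|\lambda||$ or $|1-\lambda|\le1/(2\Psi(N))$.

**Lemma 1.** For $r\ge0$ and admissible $(\lambda,N)$,
$$\|\mathcal D_1\mathcal T_Ng\|_r\le C\Psi(N)\|g\|_r,\qquad\|\mathcal D_\lambda\mathcal T_Ng\|_r\le C\kappa(N)^{-1}\|g\|_r.\tag{9}$$
If $\lambda$ is as in (A1) and $b(N_0)\le c\delta$ with $c$ small, then for $r\ge\delta/8$,
$$\|\mathcal D_\lambda g\|_{r-\delta/8}\le C\kappa_0^{-1}\|g\|_r.\tag{10}$$

*Proof.* We use Rüssmann's argument [R76]. The points $\zeta_k$ with $|k|\le N/2$ lie on the unit circle, include $1$, and are $1/\Psi(N)$-separated. Hence
$$\sum_{0<|k|\le N/2}|\zeta_k-1|^{-2}\le C\Psi(N)^2.$$
Cauchy–Schwarz and Parseval's identity on each torus $\operatorname{Im}\theta=\text{const}$ give the first bound in (9).

In both admissible cases, $|\zeta_k-1|\le(1+M)|\zeta_k-\lambda|$ for $0<|k|\le N$. So the bound $C\Psi(N)$ holds for $\mathcal D_\lambda\mathcal T_N$ too, which settles the second case. In the first case, if $\lambda\neq1$, a Neumann series gives the further bound $2/|1-|\lambda||\le2M/|1-\lambda|$. The smaller of the two bounds is at most $C/\kappa(N)$.

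For (10), put $g_0=g$ and $g_{j+1}=g_j-\mathcal T_{N_j}g_j$. Use (8) with $\sigma=4C/N_j$ at step $j$. The total loss of width is $4Cb(N_0)\le\delta/8$, so $\|g_j\|_{r-\delta/8}\le4^{-j}\|g\|_r$. By (3), $\kappa(N_j)\ge2^{-j}\kappa_0$. Now sum $\mathcal D_\lambda g=\sum_j\mathcal D_\lambda\mathcal T_{N_j}g_j$ using (9). ∎

**Lemma 2.** Let $\mathcal S$ be any $2d\times2d$ matrix with lower left block $(\lambda-1)I$. If $|\mathcal S^{-1}|_{\kappa'}\le M$ and $\kappa\ge|1-\lambda|$, then $|\mathcal S^{-1}|_\kappa\le C(1+\kappa/\kappa')$.

*Proof.* In the coordinates $(\eta,\beta/\kappa')$, the second block row of $\mathcal S$ is $(sI,Q)$ with $s=(\lambda-1)/\kappa'$. Let $T_{ij}$ be the blocks of the inverse, so that $|T_{ij}|\le M$.

We claim that $|T_{21}|\le2M^2|s|$. This is clear if $|s|\ge1/(2M)$. Otherwise, the triangular matrix obtained by setting $s=0$ has inverse bounded by $2M$. Then $|Q^{-1}|\le2M$, and the claim follows from $sT_{11}+QT_{21}=0$.

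Passing to the weight $\kappa$ multiplies $T_{12}$ by $\kappa/\kappa'$ and $T_{21}$ by $\kappa'/\kappa$. Since $|s|\kappa'/\kappa\le1$, the lemma follows. ∎

For use in Section 8 we allow a defect of conformality,
$$\mathfrak d=\|A^T(J\circ f_\mu\circ K)A-\lambda J\circ K\|_r.$$
Everywhere else $\mathfrak d=0$.

**Lemma 3.** Let $0<\sigma\le1$ and $2\sigma<r$. Suppose that $\|A\|_r,\|L\|_r\le M_1$, and that $J$ and $DJ$ are bounded by $M_1$ on the segments from $K_+$ to $K_++e$. Then
$$\|R_+A-\lambda R\|_{r-\sigma}\le C(\sigma^{-1}\|e\|_r+\mathfrak d),\tag{11}$$
$$\|W_+-\lambda W\|_{r-2\sigma}\le C(\sigma^{-1}\|p\|_r+\sigma^{-2}\|e\|_r^2+\mathfrak d).\tag{12}$$

*Proof.* Since $L_+=AL-De$, we have
$$R_+A=L^TA^T(J\circ f_\mu\circ K)A+O(|e|+|De|),$$
which gives (11).

Put $K^s=K_++se$. As $d\Omega=0$, Cartan's formula gives
$$(f_\mu\circ K)^*\Omega-K_+^*\Omega=d\int_0^1e^T(J\circ K^s)\,DK^s\,ds.\tag{13}$$
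The left side has matrix $\lambda W-W_++O(\mathfrak d)$. The integrand, a one-form, is $-p^T+O(|e|^2+|e||De|)$. Cauchy's estimate gives (12). ∎

Averaging (13) for $(K_0,\mu_0)$ gives $(\lambda-1)\langle W\rangle=0$. Thus $\langle W\rangle=0$ in all cases. This average represents the cohomology class of $K^*\Omega$, so it also vanishes for every $K$ close to $K_0$.

## 4. The iterative step

Keep $P$ and $V$ fixed. For a pair $(K,\mu)$, let $\mathcal S_N$ be the matrix (5) with $Y$ replaced by $Y_N=\mathcal D_\lambda\mathcal T_NG$. Call the pair *$M_1$-regular on $\mathbb T_r$ at scale $N$* if:

- $L$, $P$, $V$, $(RV)^{-1}$ and $\mathcal B_\theta^{-1}$ are bounded by $M_1$ on $\mathbb T_r$;
- $|\mathcal S_N^{-1}|_{\kappa(N)}\le M_1$ and $\langle W\rangle=0$;
- $f$ and $J$ are holomorphic and obey the bounds in (A1), with constant $M_1$, within distance $1/N$ of $K(\mathbb T_r)\times\{\mu\}$.

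Its *size* on $\mathbb T_r$ at scale $N$ is
$$\max\Big(\|e\|_r,\ \frac{\|p\|_r}{\kappa(N)},\ \frac{\|W\|_r}N\Big).$$

**Lemma 4.** There are $q_*,C_*>0$, depending only on $n,M,M_1$, with the following property. Let $(\lambda,N)$ be admissible, and write $\Psi=\Psi(N)$ and $\kappa=\kappa(N)$. Let $q\le q_*$, $\sigma=1/(qN)\le1$ and $r>4\sigma$. Suppose that $(K,\mu)$ is $M_1$-regular and has size at most $\varepsilon$ on $\mathbb T_r$, where
$$N\Psi\varepsilon\le q,\qquad\mathfrak d\le q\kappa N\varepsilon .$$
Then there is a pair $(K',\mu')$ of size at most $C_*q\varepsilon$ on $\mathbb T_{r-4\sigma}$, with
$$\|K'-K\|_{r-4\sigma}+N^{-1}\|DK'-DK\|_{r-4\sigma}\le C_*\Psi\varepsilon,\qquad|\mu'-\mu|\le C_*\kappa\varepsilon .$$

*Proof.* We repeatedly use
$$\kappa\le C,\qquad\sigma^{-1}=qN\le N,\qquad N\varepsilon\le q/\Psi\le q\kappa.\tag{14}$$
Every change of angle below is $O(\Psi\varepsilon)=O(q^2\sigma)$. Every displacement in phase space is $O(q/N)$. So all compositions are defined when $q_*$ is small.

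**Step 1: the corrections.** Define
$$(\eta,\beta)=-\mathcal S_N^{-1}\big(\langle\mathcal V(e,\mathcal D_\lambda\mathcal T_Np)\rangle,\ \langle p\rangle\big),\qquad y=\eta+\mathcal D_\lambda\mathcal T_N(p+G\beta).$$
Let $(w,v,z)$ solve (4) with this $y$ and with $g=e+B\beta$. The two block rows of the equation for $(\eta,\beta)$ say exactly that
$$\langle v\rangle=0,\qquad y_+-\lambda y=\mathcal T_N(p+G\beta).\tag{15}$$
Put $\xi=\mathcal D_1\mathcal T_Nv$, so that $\xi_+-\xi=\mathcal T_Nv$.

By (9), the vector to which $\mathcal S_N^{-1}$ is applied has $\kappa$-norm $O(\varepsilon)$. Using (9) again,
$$|\beta|\le C\kappa\varepsilon,\qquad\|y\|_r+\|w\|_r+\|v\|_r\le C\varepsilon,\qquad\|\xi\|_r\le C\Psi\varepsilon .$$
Set
$$\widetilde K=K+w,\qquad h=\mathrm{id}+\xi,\qquad K'=\widetilde K\circ h,\qquad\mu'=\mu+\beta .$$
Then $\|K'-K\|_{r-3\sigma}\le C\Psi\varepsilon$, and Cauchy's estimate gives the stated bound on $DK'-DK$. On $\mathbb T_{r-2\sigma}$ we also have $|Dh|,|D\widetilde K|\le C$ and $|D^2\widetilde K|\le CN$.

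**Step 2: the auxiliary unknown $z$ is small.** Multiply the first equation of (4) by $R_+$ and use (15):
$$(RV)_+\,z=-(I-\mathcal T_N)(p+G\beta)-(R_+A-\lambda R)w+W_+v .$$
By (8), (11) and (14),
$$\|z\|_{r-\sigma}\le C(q\kappa\varepsilon+N\varepsilon^2)\le Cq\kappa\varepsilon.$$
Let $\varrho(\theta)=f_{\mu'}(\widetilde K(\theta))-\widetilde K(\theta+\omega+v(\theta))$. On $\mathbb T_{r-3\sigma}$, Taylor's formula and (4) give
$$\varrho=e+Aw+B\beta-w_+-L_+v+O(N\varepsilon^2)=-V_+z+O(N\varepsilon^2)=O(q\kappa\varepsilon).\tag{16}$$

**Step 3: isotropy.** Since $\langle W\rangle=0$,
$$W=\mathcal D_\lambda\mathcal T_N(W_+-\lambda W)+(I-\mathcal T_N)W .$$
By (12) and (14), $\|W_+-\lambda W\|_{r-2\sigma}\le Cq\kappa N\varepsilon$. Hence (8) and (9) give $\|W\|_{r-2\sigma}\le CqN\varepsilon$.

The matrix $\widetilde W$ of $\widetilde K^*\Omega$ differs from $W$ by $O(|w|+|Dw|)$. Therefore
$$\|\widetilde W\|_{r-2\sigma}\le CqN\varepsilon.\tag{17}$$
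The same bound holds for $W'=Dh^T(\widetilde W\circ h)Dh$ on $\mathbb T_{r-4\sigma}$.

**Step 4: the new error.** Work on $\mathbb T_{r-4\sigma}$. We have $h+\omega+v\circ h=h_++s$, where
$$s=(v\circ h-v)+(v-\mathcal T_Nv)=O(N\Psi\varepsilon^2+q\varepsilon)=O(q\varepsilon).$$
By (16) and (14),
$$e'=\widetilde K(h_++s)-\widetilde K(h_+)+\varrho\circ h=(D\widetilde K\circ h_+)\,s+O(q\kappa\varepsilon).$$
In particular $e'=O(q\varepsilon)$. Its leading term is tangent to the new torus. Multiplying by $R'_+=Dh_+^T\big(D\widetilde K^T\,J\circ\widetilde K\big)\circ h_+$ gives
$$p'=Dh_+^T(\widetilde W\circ h_+)\,s+O(q\kappa\varepsilon)=O(q\kappa\varepsilon),$$
by (17) and (14). ∎

The formulas for $(K',\mu')$ do not involve $\kappa$. They preserve reality and holomorphic dependence on parameters, including $\lambda$.

## 5. Proof of Theorem A

**Regularity near the initial pair.** Let $N\ge N_0$ and $\rho-\delta\le r\le\rho$. Suppose that
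$$\|K-K_0\|_r+|\mu-\mu_0|\le c_1\delta,\qquad\|DK-DK_0\|_r\le c_1.\tag{18}$$
We claim that $(K,\mu)$ is $M_1$-regular at scale $N$, with $M_1=M_1(n,M)$, provided $c_1$ and $c$ are small.

The domain condition holds because $1/N\le b(N_0)\le c\delta$. The matrices $A,B,L,R,G$ are within $O(c_1)$ of their initial values. Neumann series therefore bound $(RV)^{-1}$ and $\mathcal B_\theta^{-1}$ by $2M$, and show that $\mathcal V$ changes by $O(c_1)$ in operator norm.

Let $G_0$, $Y$ and $\mathcal S$ belong to the initial pair. Then
$$Y_N-Y=\mathcal D_\lambda\mathcal T_N(G-G_0)-\mathcal D_\lambda(I-\mathcal T_N)G_0.\tag{19}$$
By (8)–(10) and $\kappa(N)\le\kappa_0$,
$$\|Y\|_0\le\frac C{\kappa(N)},\qquad\|Y_N-Y\|_0\le\frac{Cc_1}{\kappa(N)}+\frac C{\kappa_0N\delta}\le\frac{C(c_1+c)}{\kappa(N)}.$$
These functions enter only the upper right block of (5), which the weighted norm multiplies by $\kappa(N)$. The lower left block does not change. Hence $|\mathcal S_N-\mathcal S|_{\kappa(N)}\le C(c_1+c)$. Lemma 2 gives $|\mathcal S^{-1}|_{\kappa(N)}\le C$, and the claim follows.

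Now fix $q\le q_*$ with $C_*q\le1/8$. Then take $c$ small in terms of $q$ and $c_1$.

**The initial size.** We have $E<\delta$ and $\|p\|_\rho\le CE$. Apply (12) with $\sigma=\delta/8$, and then apply (10) to $W=\mathcal D_\lambda(W_+-\lambda W)$. This gives
$$\|W\|_{\rho-\delta/2}\le\frac{CE}{\delta\kappa_0}\le\frac{CN_0E}{\kappa_0}.\tag{20}$$
So the size on $\mathbb T_{\rho-\delta/2}$ at scale $N_0$ is at most $\varepsilon_0=CE/\kappa_0$.

**Iteration.** With $N_j$ as in (3), put
$$\varepsilon_j=4^{-j}\varepsilon_0,\qquad r_0=\rho-\delta/2,\qquad r_{j+1}=r_j-\frac4{qN_j}.$$
The total loss of width is $4b(N_0)/q<\delta/2$. Moreover,
$$N_j\Psi(N_j)\varepsilon_j=2^{-j}N_0\Psi(N_0)\varepsilon_0\le Cc\,2^{-j}\le q .$$

Suppose that the $j$th pair satisfies (18) and has size at most $\varepsilon_j$ on $\mathbb T_{r_j}$ at scale $N_j$. Lemma 4 gives a pair of size at most $\varepsilon_j/8$ at scale $N_j$. Since $\kappa(N_{j+1})\ge\kappa(N_j)/2$, its size at scale $N_{j+1}$ is at most $\varepsilon_{j+1}$.

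The accumulated changes of $K$, $DK$ and $\mu$ are bounded respectively by
$$2C_*\Psi(N_0)\varepsilon_0,\qquad2C_*N_0\Psi(N_0)\varepsilon_0,\qquad2C_*\kappa_0\varepsilon_0 .$$
For small $c$ these bounds preserve (18), so the induction continues. They also give convergence on $\mathbb T_{\rho-\delta}$ and the stated estimates.

In the limit $e=0$ and $W=0$, because $N_j\varepsilon_j\to0$. Finally, $PL$ is close to $I$, so $K$ is an immersion. ∎

## 6. Theorem A contains the theorem of [CCL]

In [CCL], $0<\lambda<1$ and $(L^TL)^{-1}$ is bounded. There is a holomorphic splitting $E^s\oplus E^c\oplus E^u$, with bounded projections $\Pi^{s,c,u}$ and $\dim E^c=2d$. The off-diagonal blocks of $A$ are bounded by a small number $E_h$. The stable block contracts at a rate $\lambda_-<\lambda$, and the unstable block expands. Finally, their hypothesis (H5) requires a matrix, identified below, to be invertible.

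Write $o$ for terms of size $O(E_h+E/(\delta\kappa_0))$ on $\mathbb T_{\rho-\delta/2}$. The constants here depend on the bounds in these hypotheses and on $J^{-1}$. The smallness condition of Theorem A makes $E/(\delta\kappa_0)$ small.

We have $AL=L_++o$. By (11) and (20), also $R_+A=\lambda R+o$ and $W=o$. Take the stable and unstable components of the first two relations and sum the resulting geometric series. These converge by the rate conditions, and give
$$\Pi^{s,u}L=o,\qquad R\,\Pi^{s,u}=o .$$
Thus $V'=\Pi^c(J\circ K_0)^{-1}L(L^TL)^{-1}$ satisfies $RV'=I+o$. Put $V=V'(RV')^{-1}$.

Applying $R$, and then $(L^TL)^{-1}L^T$, shows that $(x,y)\mapsto\Pi^cLx+Vy$ is bounded below. It is onto $E^c$ by dimension. Hence every vector has a unique bounded decomposition
$$w=Lx+Vy+w^h,\qquad w^h\in E^s\oplus E^u.$$
Define $Pw=x$ and $S=P_+AV$. In these coordinates $\mathcal B_\theta$ equals, up to $o$, the operator
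$$(x,y,w^h,v,z)\mapsto\big(x+Sy-x_+-v,\ \ \lambda y-y_++z,\ \ A^hw^h-w^h_+,\ \ y,\ \ x\big),$$
where $A^h$ consists of the two hyperbolic blocks. This operator has a bounded inverse, which proves (A2).

It also shows that $\mathcal V(g,y)=Sy+P_+g$, up to $o$ in operator norm. Since $\|Y\|_0\le C/\kappa_0$, the matrix $\mathcal S$ agrees, up to $o$ in $|\cdot|_{\kappa_0}$, with
$$\begin{pmatrix}\langle S\rangle&\langle SY+P_+B\rangle\\(\lambda-1)I&\langle G\rangle\end{pmatrix}.$$
This is the matrix of (H5), written in the centre frame $(L,V)$. The choice of frame is immaterial: replacing $V$ by $V+L\chi$ subtracts $\langle\chi\rangle$ times the second block row from the first, up to $o$. Lemma 2 now gives (A3).

So Theorem A applies with $(\rho-\delta/2,\delta/2)$ in place of $(\rho,\delta)$. The given splitting is invariant for the final torus up to $O(E_h+\|K-K_0\|_{\rho-\delta}+|\mu-\mu_0|)$. The closing lemma of [CCL] states that an approximately invariant hyperbolic splitting lies within a constant times its error of an invariant one. This recovers their conclusion about the bundles.

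## 7. Proof of Theorem B

On $\mathbb T^d\times\mathbb R^d\times\mathbb R^{2(n-d)}$ take $\Omega=dx\wedge dy+du_1\wedge du_2$. For $\varphi$ the gradient of a periodic function, consider the conformally symplectic family
$$f_\mu(x,y,u_1,u_2)=(x+y',\ y',\ \lambda u_1/2,\ 2u_2),\qquad y'=\lambda y+\mu+\varphi(x).\tag{21}$$
Let $K_0=(\theta,\omega,0,0)$ and $\mu_0=(1-\lambda)\omega$, so that $e=(\varphi,\varphi,0,0)$.

Let $P$ be the projection on $x$, and $V$ the inclusion of $y$. System (4) is then triangular, and (A2) holds whenever $D\varphi$ is bounded. One finds $\mathcal V(g,y)=\lambda y+g_x$, $G=I$ and $Y=0$. Hence
$$\mathcal S(\eta,\beta)=(\lambda\eta+\beta,\ (\lambda-1)\eta+\beta),$$
whose inverse is bounded uniformly in $\lambda\in(0,1]$.

The $x$-component $X$ of any solution satisfies
$$X_+-(1+\lambda)X+\lambda X_-=\text{const}+\varphi(X).\tag{22}$$
Put $\alpha=|\zeta_k-1|$. By (6), $\alpha\le C\gamma$. Also $\alpha|k|\le C$, since necessarily $\tau\ge1$ and $\nu\ge1/2$.

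**(i)** Take
$$\varphi(x)=t\,\frac k{k\cdot k}\sin(2\pi k\cdot x),\qquad t=Q\alpha(\alpha+1-\lambda),$$
where $Q$ is an absolute constant chosen below. On $\mathbb T_{\rho+\delta}$ we have $|D^j\varphi|\le Ct|k|^{j-1}$ for $j\le2$. So (A1)–(A3) hold, and $E\le C\delta\gamma(\gamma+1-\lambda)$.

Suppose that a solution is holomorphic on $\mathbb T_{\rho-\delta}$, and put $H=k\cdot X$. We first show that $H$ depends only on $k\cdot\theta$.

Consider the map $F=(H\bmod1,\ H-H_-)$ from $\mathbb T^d$ to the cylinder. By (22), $F(\theta+\omega)$ is a function of $F(\theta)$. Since orbits of the rotation are dense, $F(\theta)=F(\theta')$ implies that $\theta-\theta'$ is a period of $F$. Thus $F$ embeds in the cylinder the torus $\mathbb T^d/\Gamma$, where $\Gamma$ is its closed group of periods.

This quotient is not a point, since $H-k\cdot\theta$ is periodic. A torus of dimension at least two does not embed in the cylinder. So the image is an embedded noncontractible circle, which has degree $\pm1$. The quotient map is therefore $\theta\mapsto\pm k\cdot\theta$.

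Hence $H=h(k\cdot\theta)$, with $h(s)-s$ periodic. Restricting to $\theta=s\operatorname{sign}(k)/|k|$ shows that $h$ is holomorphic for $|\operatorname{Im}s|<1/2$. Choose $\vartheta\equiv k\cdot\omega\pmod 1$ with $|\vartheta|\le\alpha/4$. Then
$$h(s+\vartheta)-(1+\lambda)h(s)+\lambda h(s-\vartheta)=\text{const}+t\sin2\pi h(s).\tag{23}$$

Let $m(r)=\sup_{|\operatorname{Im}s|\le r}|\operatorname{Im}h(s)|$, and let $r+\sigma<1/2$. Interior estimates for the harmonic function $\operatorname{Im}h$ bound $h'$ and $h''$ by $C\sigma^{-2}m(r+\sigma)$ on $|\operatorname{Im}s|\le r$. The shifts in (23) are real. By Taylor's formula, the left side of (23) is therefore bounded on that strip by
$$C\alpha(\alpha+1-\lambda)\,\sigma^{-2}m(r+\sigma).$$
The constant in (23) obeys the same bound, because $\sin2\pi h$ has a real zero. On the other hand, on the same strip,
$$\sup|\sin2\pi h|\ge\max\big(1,\sinh2\pi m(r)\big)\ge e^{2\pi m(r)}/3 .$$
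For a sufficiently large absolute constant $Q$, it follows that
$$m(r+\sigma)\ge64\,\sigma^2e^{2\pi m(r)}.$$

Take $r_0=0$ and $r_{j+1}=r_j+2^{-j-3}$. Then $m(r_{j+1})\ge4^{-j}e^{2\pi m(r_j)}$, so $m(r_j)\ge j$ by induction. Since $r_j<1/4$, this contradicts $m(1/4)<\infty$.

**(ii)** Take $\varphi=0$. Replace $K_0$ by $(\theta+u,\ \omega+u-u_-,\ 0,\ 0)$, where $u=(t\sin2\pi k\cdot\theta,0,\dots,0)$. For small $t>0$ the hypotheses hold by continuity, after normalizing $P$ and $V$.

Both nonzero components of $e$ equal $-(u_+-(1+\lambda)u+\lambda u_-)$. Hence $0<E\le Ct\alpha(\alpha+1-\lambda)$. By (22) and Fourier series, every solution has $X=\theta+\text{const}$. Therefore $\|K-K_0\|_0\ge t$.

**(iii)** Let $g_\mu(x)=x+\mu+t\sin2\pi x$, and put
$$f_\mu(x,y,u_1,u_2)=\big(g_\mu(x),\ \lambda y/g_\mu'(x),\ \lambda u_1/2,\ 2u_2\big).$$
Take $K_0=(\theta,0,0,0)$ and $\mu_0=\omega$. On a fixed strip, $E=O(t)$, and (A1) and (A2) hold for small $t>0$. Here $G=0$ and $\mathcal S(\eta,\beta)=(\beta,(\lambda-1)\eta)$.

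A solution would give a real-analytic map $X$ of degree one with $X_+=g_\mu\circ X$. The zero set of $X'$ is finite and invariant under the irrational rotation, hence empty. So $g_\mu$ would be analytically conjugate to the rotation by $\omega$. Geyer [Gey] proved that, for $0<t<1/(2\pi)$, this forces $\omega$ to be Bruno. ∎

## 8. Proof of Theorem C

We use Moser's approximation method. Decreasing $\ell$ slightly, we may assume $\ell\notin\mathbb Z$. Note that $\ell>2$.

The proof of (9), applied to dyadic Fourier blocks, shows that $\mathcal D_\lambda:C^s\to C^0$ is bounded for $s>\tau$, uniformly in $\lambda$. Since $G_0\in C^{\ell-1}$ and $\ell-1>\tau$, the function $Y$ is well defined. By interpolation, $\mathcal D_\lambda(I-\mathcal T_N)G_0\to0$ in $C^0$ as $N\to\infty$, uniformly in the data.

**Smoothing.** Let $g^\sharp(x+iy)$ be the Taylor polynomial of $g$ at $x$, of the highest available degree, evaluated at the increment $iy$. The standard smoothing lemma (see [Sa]) associates to $g\in C^\ell$ real entire functions $g_s$, $0<s\le1$, with the same periodicity, such that
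$$|\partial^\alpha g_s-(\partial^\alpha g)^\sharp|\le C\|g\|_{C^\ell}\,s^{\ell-|\alpha|}\qquad(|y|\le s,\ |\alpha|\le\ell).$$
Apply it to $f$, after removing its affine part and cutting off far from the torus. Taylor polynomials can be multiplied and composed. So near the torus, on the corresponding complex strips:

- the first and second derivatives of $f_s$ are uniformly bounded;
- $f_s-f_{s/2}=O(s^\ell)$;
- the defect of conformality of $f_s$ is $O(s^{\ell-1})$.

Now set
$$N_j=2^jN_0,\qquad r_j=\frac8{qN_j},\qquad\varepsilon_j=\frac{C_1r_j^\ell}{\kappa(N_j)}.$$
At step $j$ use the map $f_{C_0r_j}$. Here $C_0$ is so large that its strip contains the $1/N_j$-neighbourhood of $K(\mathbb T_{r_j})\times\{\mu\}$, for every real pair with $\|DK\|_{r_j}\le2M$. Start from the smoothings of $K_0$, $P$ and $V$ at scale $r_0$.

**Regularity.** Suppose that $N_0$ is large and the accumulated $C^1$ corrections are small. Then all coefficients at $\theta\in\mathbb T_{r_j}$ are close to the original ones at $\operatorname{Re}\theta$. The argument of Section 5 gives $M_1$-regularity with a fixed $M_1$. The last term of (19) is now handled by the convergence noted above.

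**Induction.** We have $q\kappa(N_j)N_j\varepsilon_j=8C_1r_j^{\ell-1}$, so the condition on $\mathfrak d$ holds for large $C_1$. Lemma 4 loses exactly the width $r_j-r_{j+1}$.

Changing the scale multiplies the size by at most $2^\tau$. Changing the map adds at most $Cr_{j+1}^\ell/\kappa(N_{j+1})$, which is at most $\varepsilon_{j+1}/2$ for large $C_1$. Since $\varepsilon_{j+1}\ge2^{-\ell}\varepsilon_j$, the induction closes if $2^\tau C_*q\le2^{-\ell-1}$.

With $q$ and $C_1$ fixed,
$$N_j\Psi(N_j)\varepsilon_j\le C\min\Big(N_j^{2\tau+1-\ell},\ \frac{N_j^{\tau+1-\ell}}{|1-\lambda|}\Big).$$
Under either assumption on $\ell$, the sum over $j$ is as small as we wish for large $N_0$. This gives the smallness condition of Lemma 4, the persistence of regularity, and $C^1$ convergence to a solution within distance $\epsilon$. Fix such an $N_0$.

**The first step.** On $\mathbb T_{r_0}$, the smoothed initial pair has errors $e^\sharp+O(r_0^\ell)$ and $W^\sharp+O(r_0^{\ell-1})$, where $e$ and $W$ belong to the original data.

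As $\|e\|_0\to0$, interpolation gives $e\to0$ in $C^{\ell'}$ for all $\ell'<\ell$. Hence $W_+-\lambda W\to0$ in $C^{\ell'-1}$, and $W=\mathcal D_\lambda(W_+-\lambda W)\to0$ in $C^0$. By interpolation again, $e^\sharp$ and $W^\sharp$ tend to zero, uniformly in the data. So the initial size is at most $\varepsilon_0$, provided $C_1$ was chosen large and $E_*$ is small. ∎

## 9. Proof of Theorem D

**Uniqueness.** At $t=0$ we have $AL=L_+$, $R_+A=R$ and $W=0$. The matrix $\mathcal S$ is block triangular, so $\langle G\rangle$ is invertible.

The lowest-order difference $(\Delta,\beta)$ of two formal solutions satisfies $A\Delta-\Delta_++B\beta=0$. Then $y=R\Delta$ satisfies $y_+-y=G\beta$. Averaging gives $\beta=0$, so $y$ is a constant $\eta$.

Write $\Delta=L\xi+w$ with $\xi=P\Delta$. Then $(w,\xi_+-\xi,0)$ solves (4) with $g=0$ and $y=\eta$. Hence $\mathcal S(\eta,0)=0$, so $\eta=0$. It follows that $w=0$ and $\xi$ is constant. The normalization gives $\xi=0$.

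**Existence and the bound (7).** As in [BL], we iterate on shrinking discs in $t$. Here the scales are adapted to the coefficient being estimated. Fix $m\ge1$ and $0<\rho'<\rho''<\rho$, and put
$$N_j=N_0\min\Big(2^j,\ m+\frac{j^2}m\Big),\qquad t_j=c_0N_j^{-\tau/a}.$$
Then $N_j\le N_{j+1}\le3N_j$ and $\sum_j1/N_j\le5/N_0$. For small $c_0$ and $|t|<t_j$ we have $|1-\lambda(t)|\le1/(2\Psi(N_j))$, so $(\lambda(t),N_j)$ is admissible. All constants below are independent of $m$.

To check regularity at the scale $N=N_j$, write
$$Y_N-Y=\mathcal D_\lambda\mathcal T_N(G-G_0)+(\mathcal D_\lambda-\mathcal D_1)\mathcal T_NG_0-\mathcal D_1(I-\mathcal T_N)G_0 .$$
For $0<|k|\le N$ we have $|\zeta_k-\lambda|\ge|k|^{-\tau}/(2\nu)$. Summing Fourier series gives
$$\|Y_N-Y\|_0\le C\big(\|G-G_0\|_{\rho'}+|1-\lambda|+1/N\big).$$
Thus $\mathcal S_N$ is close to $\mathcal S$ in the ordinary norm when $N_0$ is large, $c_0$ is small, and the pair is $C^1$-close to $(K_0,\mu_0)$. Lemma 2 and the Neumann series of Section 5 then give $M_1$-regularity with a fixed $M_1$.

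Choose $q$ with $3^\tau C_*q\le2^{-\tau-2}$. Next choose $N_0$ so large that the strips never shrink below $\rho''$. Finally choose $c_0$ small. The initial size $\varepsilon_0$ tends to zero with $c_0$.

By induction, Lemma 4 gives sizes $\varepsilon_j=2^{-(\tau+2)j}\varepsilon_0$, because
$$N_j\Psi(N_j)\varepsilon_j\le2^{-j}N_0\Psi(N_0)\varepsilon_0 .$$
We obtain pairs $Z_j(t)$ such that $Z_{j+1}-Z_j$ and the error of $Z_j$ are holomorphic and $O(2^{-j})$ on $\mathbb T_{\rho''}\times\{|t|<t_j\}$. At $t=0$ all corrections vanish.

By the implicit function theorem, every $K$ near $K_0$ has a unique small phase $s(K)$ with $\mathfrak n\big(K(\cdot+s(K))-K_0\big)=0$. This phase is holomorphic and Lipschitz in $K$. Shift each $Z_j$ by its phase. The preceding bounds persist on $\mathbb T_{\rho'}$.

By Cauchy's estimate, the coefficient of $t^i$ in $Z_{j+1}-Z_j$, or in the error of $Z_j$, is at most $C2^{-j}t_j^{-i}$. This is summable in $j$, since $t_j$ decays only polynomially. So the Taylor series of $Z_j$ converge coefficientwise to a normalized formal solution. By uniqueness, it does not depend on $m$.

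For $i=m$ we get
$$\|K^{[m]}\|_{\rho'}+|\mu^{[m]}|\le Cc_0^{-m}(N_0m)^{\tau m/a}\sum_j2^{-j}\Big(1+\frac{j^2}{m^2}\Big)^{\tau m/a}.$$
Since $(1+x^2)^{\tau/a}\le C2^{x/2}$ for $x\ge0$, the sum is at most $C^m\sum_j2^{-j/2}$. This proves (7).

**Sharpness.** We use a potential-theoretic argument in the spirit of Pérez-Marco [PM]. Take the family (21) with
$$\lambda=1-t^a,\qquad\varphi=s\nabla U,\qquad U(x)=\sum_{k\ne0}e^{-|k|}e^{2\pi ik\cdot x}.$$
For $s$ in a small complex disc, Theorem A gives an invariant torus at $t=0$. It is holomorphic in $s$, real for real $s$, and flat at $s=0$. Let $\mathfrak n$ be the average of the $x$-component. The construction above applies uniformly in $s$. So the coefficients $K^{[m]}(s)$ are holomorphic in $s$ and satisfy (7) with a common constant $C$.

At $s=0$ the formal solution has $X=\theta$. Differentiating (22) in $s$ shows that the $k$th Fourier coefficient of $\partial_sX|_{s=0}$ is
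$$\frac{2\pi ik\,e^{-|k|}\,\zeta_k}{(\zeta_k-1)(\zeta_k-1+t^a)}.$$
Take a sequence of $k$ satisfying (6) with $|k|$ strictly increasing, and put $m=a|k|$. The coefficient of $t^m$ in this expression has length at least
$$e^{-|k|}\,|\zeta_k-1|^{-|k|-2}\ge c^mm^{\tau m/a}.$$

Let $\psi_m(s)$ be the component along $k$ of the $k$th Fourier coefficient of $X^{[m]}(s)$, divided by $C^mm^{\tau m/a}$. Then $|\psi_m|\le1$ on the disc, and $|\psi_m'(0)|\ge(c/C)^m$.

Suppose that $|\psi_m(s)|^{1/m}\to0$ on a set of real $s$ of positive measure. By Egorov's theorem, the convergence is uniform on a compact set $F$ of positive length. The two-constants theorem gives $\chi>0$, independent of $m$, such that $|\psi_m|\le(\sup_F|\psi_m|)^\chi$ on the disc of half the radius. Cauchy's estimate then gives $|\psi_m'(0)|^{1/m}\to0$, a contradiction.

Hence (ii) holds for almost every small real $s$. ∎
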